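\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Mean ergodicity of seasonal savanna models]{A Short Proof of Mean Ergodicity for Seasonal Savanna Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klimasara and Tyran-Kami\'nska on time averages in savanna models with seasons, random fires and herbivores. It needs neither Harris recurrence theory nor Tauberian theorems, and no determinant is computed. We work under a weaker condition for the survival of grass, because the original one cannot be met by a bounded fire rate. The weaker condition covers the parameters of the original simulations. We also reprove the general result that $T$-processes with a Foster--Lyapunov function are mean ergodic.
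\end{abstract}

\maketitle

\section{Introduction}

Trees and grasses in a savanna grow at rates that depend on the season, and both are cut back by fires. Klimasara and Tyran-Kami\'nska \cite{KT} described this by two piecewise deterministic Markov processes (PDMPs, \cite{davis}), one without herbivores and one with them. The seasons alternate periodically, so the distributions of these processes do not converge. The main theorem of that paper, \cite[Theorem 4.1]{KT}, states that their time averages do, in the mean and almost surely, for every initial state and every bounded Borel observable.

The proof in \cite{KT}, which is the only one we know of, checks a Foster--Lyapunov condition and obtains the $T$-process property from explicit Jacobian determinants. It then passes to the resolvent chain and uses the Doeblin decomposition \cite{MT2,MT3}, an ergodic theorem for Harris chains, Tauberian theorems and a theorem on Poisson sampling. We replace this second part by one lemma: time averaging makes a fixed fraction of any measure absolutely continuous with respect to an invariant measure. The theorems of Birkhoff and von Neumann do the rest. The determinants are replaced by two linear equations for an adjoint vector.

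The hypotheses need a comment. As printed, the condition of \cite{KT} for the survival of grass is never satisfied by a bounded fire rate, and if unbounded rates are admitted the theorem is false (Proposition~\ref{p:printed}). We therefore prove the full conclusion, for both models, under a weaker survival condition that can be satisfied, and with the moment condition of \cite{KT} taken uniformly in the state. Our proof makes no use of the inconsistency.

Several ideas are borrowed. Taking the largest lower bound goes back to Lasota and Yorke \cite{LY}; see Emel'yanov and Wolff \cite{EW} for Ces\`aro means, and Gerlach and Gl\"uck \cite{GG} for bounds that depend on the orbit. Forr\'e \cite{forre} derives convergence theorems and laws of large numbers from asymptotic absolute continuity when the invariant measure is given. Choosing a trajectory of maximal rank is a device of control theory \cite{krener}, and the step from full rank to a minorization is that of \cite{BH,BLMZ}, also used in \cite{KT}. Weighted growth rates on the boundary, and exponentials of logarithmic Lyapunov functions, are standard in stochastic persistence \cite{benaim,HN}.

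Section~\ref{s:models} recalls the models and Section~\ref{s:main} states the main result (Theorem~\ref{th:main}). In Section~\ref{s:mean} we formulate a general criterion (Theorem~\ref{th:mean}) and verify its assumptions for both models. The criterion is proved in Section~\ref{s:proof}. The closing discussion contains the counterexamples, on which the proofs of the theorems do not depend.

\section{Savanna models with seasonality}\label{s:models}

Two seasons $i=0,1$, of lengths $\zeta_m^i$, alternate. Between fires the biomasses $w,g$ of wood and grass and the populations $h_G,h_B$ of grazers and browsers obey
\begin{equation}\label{e:ode}
\begin{aligned}
w'&=r_w^i w(1-w)-c_wh_Bw, &\qquad h_G'&=e_gh_G(g-h_G),\\
g'&=r_g^i g(1-g-w)-c_gh_Gg, & h_B'&=e_wh_B(w-h_B),
\end{aligned}
\end{equation}
with positive coefficients. In the model with herbivores $\xi=(w,g,h_G,h_B)$ and $d=4$. In the basic model $\xi=(w,g)$ and $d=2$, and all terms involving $h_G$ or $h_B$, here and below, are to be deleted.

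Let $\zeta$ be the time since the current season began. Fires occur at rate $\lambda^i(w,g,\zeta)$. A fire draws a loss $\theta=(\theta_w,\theta_g)\in\Theta=(0,1)^2$ from the probability distribution $p^i_\theta(w,g,\zeta)\nu^i(d\theta)$, where $\nu^i$ is a Borel measure. It replaces $(w,g)$ by
\[
S_\theta(w,g)=\big((1-\theta_w)w,(1-\theta_g)g\big)
\]
and changes nothing else.

We regard the clock $(\zeta,i)$ as a point of a circle $\mathbb T$ of length $\zeta_m^0+\zeta_m^1$, which does not alter the Borel sets. The states $x=(\xi,\zeta,i)$ then form a Markov process $\Phi$ on
\[
X=(0,1)\times(0,1]\times(0,\infty)^{d-2}\times\mathbb T .
\]
In the proofs we also allow $w=1$ and denote the enlarged space by $\Xb$. A trajectory starting in $X$ stays in $X$. We often omit the index $i$, and we write
\[
J_x(d\theta)=\lambda^i(w,g,\zeta)\,p^i_\theta(w,g,\zeta)\,\nu^i(d\theta).
\]

\section{Assumptions and the main theorem}\label{s:main}

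The mean logarithmic growth rates of rare wood and rare grass are expressed through
\[
\Lambda_w=r_w(1-w)+\int_\Theta\ln(1-\theta_w)\,dJ_x,\qquad
\Lambda_g=r_g(1-w)+\int_\Theta\ln(1-\theta_g)\,dJ_x .
\]
We assume that in both seasons:
\begin{enumerate}
\item[(i)] $\lambda^i$ and $p^i_\theta$ depend only on $(w,g,\zeta)$ and are continuous on $[0,1]^2\times[0,\zeta_m^i]$, the latter jointly with $\theta$;
\item[(ii)] $\lambda^i>0$ whenever $w,g>0$;
\item[(iii$'$)] for some $\kappa\in[0,1]$, common to both seasons,
\[
\Lambda_w>0\ \text{ on }\{w=0\},\qquad \Lambda_g-\kappa\Lambda_w>0\ \text{ on }\{g=0\};
\]
\item[(iv$'$)] $\sup_x\int_\Theta\big[(1-\theta_w)^{-a}+(1-\theta_g)^{-a}\big]\,dJ_x<\infty$ for some $a>0$.
\end{enumerate}
Continuity on the closed square is what \cite[Section 2]{KT} requires when the fire rate is introduced. The rate is then bounded, so $\Phi$ is defined for all times. The functions $\Lambda_w,\Lambda_g$ are continuous on $[0,1]^2\times[0,\zeta_m^i]$. Indeed, $J_x$ is continuous in total variation by Scheff\'e's lemma, and (iv$'$) makes the logarithms uniformly integrable.

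\begin{theorem}\label{th:main}
Let $d=2$ or $d=4$ and assume {\rm(i), (ii), (iii$'$), (iv$'$)}. For every $x\in X$ there is a probability measure $\Pi(x,\cdot)$ on $X$ such that
\[
\lim_{t\to\infty}\ \sup_{B\text{ Borel}}\Big|\frac1t\int_0^t\PP_x(\Phi(s)\in B)\,ds-\Pi(x,B)\Big|=0 .
\]
Moreover, there is a random probability measure $\tilde\Pi$ with $\EE_x\tilde\Pi(B)=\Pi(x,B)$ for all Borel $B$ such that, for every bounded Borel $f$,
\[
\PP_x\Big(\lim_{t\to\infty}\frac1t\int_0^tf(\Phi(s))\,ds=\int f\,d\tilde\Pi\Big)=1 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let the losses be constants $M_g^i<M_w^i$, let $r_g^i\ge r_w^i$, and let $\lambda^i$ be continuous and strictly positive on $[0,1]^2\times[0,\zeta_m^i]$. If $r_w^i+\lambda^i(0,g,\zeta)\ln(1-M_w^i)>0$ for all $g,\zeta,i$, then Theorem~\ref{th:main} applies.
\end{corollary}

\begin{proof}
Take $\kappa=1$. Then $\Lambda_g-\Lambda_w=(r_g-r_w)(1-w)+\lambda\ln\frac{1-M_g}{1-M_w}>0$.
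\end{proof}

The simulations in \cite[Figures 1 and 3]{KT} fall under this corollary, since $0.05+0.1\ln0.65>0$ and $0.1+0.021\ln 0.8>0$.

We now compare our assumptions with the printed ones. Condition (iii) of \cite{KT} asks for $a_w,a_g\in(0,1]$ and $\varepsilon_w,\varepsilon_g>0$ such that
\begin{gather}
\int_\Theta\big[(1-\theta_w)^{-a_w}-1\big]dJ_x-a_wr_w\le-\varepsilon_w,\label{e:KTw}\\
\int_\Theta\Big[(1-\theta_g)^{-a_g}-1+g^{a_g}\ln\frac{1-w}{1-(1-\theta_w)w}\Big]dJ_x-a_gr_g(1-w)\le-\varepsilon_g,\label{e:KTg}
\end{gather}
at all $x\in X$ with $w$ small in \eqref{e:KTw}, and with $g$ small in \eqref{e:KTg}. Condition (iv) there asks that $(1-\theta_w)^{-a_w}+(1-\theta_g)^{-a_g}-\ln(1-(1-\theta_w)w)$ be integrable at each state.

\begin{proposition}\label{p:printed}\leavevmode
\begin{enumerate}
\item[(a)] Under {\rm(i)} and {\rm(iv$'$)}, condition {\rm(iii)} implies {\rm(iii$'$)} with $\kappa=0$.
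\item[(b)] No bounded fire rate satisfies \eqref{e:KTg}.
\item[(c)] There is a model with an unbounded rate, continuous on $X$, that satisfies all four conditions of \cite{KT} and has no invariant probability measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u^{-a}-1\ge-a\ln u$, and the logarithm in \eqref{e:KTg} is at least $\ln(1-w)$, the two inequalities give
\[
a_w(\Lambda_w+r_ww)\ge\varepsilon_w,\qquad a_g\Lambda_g\ge\varepsilon_g+\lambda g^{a_g}\ln(1-w).
\]
Letting $w\to0$ in the first and $g\to0$ in the second, we get (a) by continuity. As $\Lambda_g\le r_g(1-w)$, for bounded $\lambda$ the second also gives $a_gr_g(1-w)\ge\varepsilon_g$ for all $w<1$, which is impossible. The example for (c) is in Section~\ref{s:disc}.
\end{proof}

Thus for bounded rates no case of \cite[Theorem 4.1]{KT} is lost in Theorem~\ref{th:main}, and it is the freedom to take $\kappa>0$ that gives the statement content. For unbounded rates the printed assertion fails, because a setwise limit of the averages would be an invariant probability measure.

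\section{Mean ergodic Markov processes}\label{s:mean}

Consider a non-explosive Markov process $\Phi$ on a locally compact separable metric space $E$, with right-continuous paths and transition kernels $P^t$. For $t>0$ and a probability measure $\alpha$ on $[0,\infty)$ put
\[
A_t=\frac1t\int_0^tP^s\,ds,\qquad K_\alpha=\int_0^\infty P^s\,\alpha(ds).
\]
As in \cite{MT2}, $\Phi$ is a \emph{$T$-process} if some $K_\alpha$ dominates a kernel $T$ such that $T(\cdot,B)$ is lower semicontinuous for each Borel set $B$ and $T(x,E)>0$ for each $x$. We use the following return condition.
\begin{enumerate}
\item[(R)] There are a compact set $C$ and $\rho>0$ such that $\liminf_{t\to\infty}A_t(x,C)\ge\rho$ for all $x\in E$.
\end{enumerate}

Let $\EL$ be the extended generator, so that $V(\Phi(t))-\int_0^t\EL V(\Phi(s))\,ds$ is a local martingale for $V$ in its domain. If $V\ge0$, $F\ge0$ and $\EL V\le G-F$ with $G\ge0$ bounded, then localization gives
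\begin{equation}\label{e:dynkin}
A_tF(x)\le A_tG(x)+V(x)/t .
\end{equation}
In particular, the Foster--Lyapunov condition (V) of \cite{KT}, which gives $\EL V\le c_1\mathbf 1_C-c_2$ with $c_1,c_2>0$, implies (R). Hence the next result contains \cite[Theorem 5.1]{KT}.

\begin{theorem}\label{th:mean}
Let $\Phi$ be a $T$-process satisfying {\rm(R)}, and let $\mu$ be a probability measure. Then $\mu A_t$ converges in total variation to a probability measure $\mu\Pi$. There is a random probability measure $\tilde\Pi$ with $\EE_\mu\tilde\Pi=\mu\Pi$ such that, for every bounded Borel $f$,
\[
\frac1t\int_0^tf(\Phi(s))\,ds\to\int f\,d\tilde\Pi\qquad\PP_\mu\text{-a.s.}
\]
\end{theorem}

We prove this in Section~\ref{s:proof} and turn now to the savanna models.

\begin{theorem}\label{th:RT}
Under the assumptions of Theorem~\ref{th:main}, both models satisfy {\rm(R)} and are $T$-processes on $\Xb$.
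\end{theorem}

Theorem~\ref{th:main} follows from these two theorems with $E=\Xb$ and $\mu=\delta_x$. The limits are carried by $X$, as one sees by taking $f=\mathbf 1_X$.

\begin{proof}[Proof of {\rm(R)}]
Each herbivore population satisfies $h'\le eh(1-h)$, with $e=e_g$ or $e_w$. So the set $Y=\{h_G,h_B\le2\}$ is invariant and is entered within a deterministic time. By Fatou's lemma it suffices to consider $x\in Y$. For smooth functions $V$ of $\xi$ with locally bounded $\int|V\circ S_\theta-V|\,dJ_x$, the generator $\EL V$ is the derivative along \eqref{e:ode} plus $\int(V\circ S_\theta-V)\,dJ_x$; see \cite[Theorem 26.14]{davis}. Put
\[
U_1=-\ln w+kh_B,\qquad U_2=\kappa\ln w-\ln g+kh_G .
\]
Since $ch-keh^2\le c^2/(4ke)$, on $Y$ we have
\[
\EL U_1\le-\Lambda_w+\frac{c_w^2}{4ke_w}+2ke_ww,\qquad
\EL U_2\le\kappa\Lambda_w-\Lambda_g+\frac{c_g^2}{4ke_g}+(r_g+2ke_g)g .
\]
Both are bounded above. By (iii$'$) and compactness we can fix $\varepsilon>0$, then $k$ large, then $\delta>0$ small, so that $\EL U_1\le-2\varepsilon$ for $w<\delta$ and $\EL U_2\le-2\varepsilon$ for $g<\delta$.

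A fire changes $U_j$ by at most $D=|\ln(1-\theta_w)|+|\ln(1-\theta_g)|$, and (iv$'$) gives $b=\sup_x\int D^2e^{aD/4}\,dJ_x<\infty$. From $e^u-1-u\le u^2e^{|u|}$ we obtain
\[
\EL e^{sU_j}\le s\,e^{sU_j}(\EL U_j+bs),\qquad 0<s\le a/4 .
\]
Fix such an $s$ with $bs\le\varepsilon$. The function $e^{sU_1}$ is bounded for $w\ge\delta$, and $e^{sU_2}$ is bounded for $g\ge\delta$. Hence $\EL e^{sU_j}\le\text{const}-s\varepsilon e^{sU_j}$ on $Y$. Also $\EL h_G^{-1}=e_g(1-g/h_G)$ and $\EL h_B^{-1}=e_w(1-w/h_B)$. Thus a multiple $V$ of $e^{sU_1}+e^{sU_2}+h_G^{-1}+h_B^{-1}$ satisfies $\EL V\le G-F$ on $Y$, where $G$ is a positive constant and
\[
F=\frac1{w^{s}}+\Big(\frac{w^\kappa}{g}\Big)^s+\frac g{h_G}+\frac w{h_B}.
\]
The set $C=\{x\in Y:F(x)\le2G\}$ is compact in $\Xb$. By \eqref{e:dynkin} and Markov's inequality, (R) holds with $\rho=1/2$.
\end{proof}

For the $T$-property we need some terminology. A loss $\theta$ is \emph{possible} at $(w,g,\zeta,i)$ if $\theta\in\operatorname{supp}\nu^i$ and $p_\theta^i(w,g,\zeta)>0$. Some loss is possible at every point, including those with $wg=0$, and it remains possible at nearby points of the same season. A \emph{history} from $x$ is a trajectory on an interval $[0,t]$ with fires at times $0<t_1<\dots<t_n<t$ and with possible losses $\theta_1,\dots,\theta_n$, such that no $t_k$, nor $t$, is a change of season. A \emph{burst} is a finite sequence of losses applied with the clock frozen, each possible after the preceding ones. Inside a season, a burst can be realized in a history by separating its fires by short gaps.

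\begin{lemma}\label{l:reach}\leavevmode
\begin{enumerate}
\item[(a)] From any state, a burst can bring $(w,g)$ arbitrarily close to $(0,0)$.
\item[(b)] Every history has an extension at whose end some loss with $\theta_w\ne\theta_g$ is possible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be the closure of the set of points $(w,g)$ obtained by bursts, and let $z\in Z$ minimize $w+g$. If $\theta$ is possible at $z$, it is possible near $z$, so $S_\theta z\in Z$. Hence $z=(0,0)$.

(b) At $(w,g)=(1,0)$, condition (iii$'$) reads $\int[\ln(1-\theta_g)-\kappa\ln(1-\theta_w)]\,dJ_x>0$. As $\kappa\le1$, a loss with $\theta_w\ne\theta_g$ is possible there, say in the middle of season $0$, and therefore also nearby. If $w>0$ and $h_B=0$, the solution of \eqref{e:ode} has $(w,g)\to(1,0)$. This settles the case $d=2$.

For $d=4$, by continuous dependence on initial data, it is enough to reach states with $w=1/2$ and arbitrarily small $h_B$; the other coordinates stay in a compact subset of the closed orthant. After a suitable burst, and with no further fires, $w$ stays below a given small $\eta$ long enough for $h_B$ to fall below $2\eta$. Let $r=\min_ir_w^i$. From then on, while $w\le1/2$ and $c_wh_B\le r/4$, we have $w'\ge rw/4$, and so
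\[
(\ln h_B)'\le e_ww\le 4e_ww'/r,\qquad h_B\le2\eta\exp(2e_w/r).
\]
For small $\eta$ the bound $c_wh_B\le r/4$ therefore persists until $w$ reaches $1/2$.
\end{proof}

In the coordinates $y_j=\ln\xi_j$ fires are translations, and \eqref{e:ode} becomes
\[
y'=(r_w,r_g,0,0)^\top+M\xi,\qquad
M=\begin{pmatrix}-r_w&0&0&-c_w\\-r_g&-r_g&-c_g&0\\0&e_g&-e_g&0\\e_w&0&0&-e_w\end{pmatrix}.
\]
For $d=2$ we keep the upper left block. The matrix $M$ is invertible: for $d=4$ the last two rows of $M\xi=0$ give $h_G=g$ and $h_B=w$, and the first two then give $w=g=0$.

Delaying the $k$th fire of a history replaces, for a moment, the velocity after the fire by the velocity before it. Thus $\partial y(t)/\partial t_k=v_k(t)$, where
\begin{equation}\label{e:var}
v_k'=M\diag(\xi)v_k,\qquad v_k(t_k)=M\big(\xi(t_k^-)-\xi(t_k)\big),
\end{equation}
and $v_k$ is continuous across later fires and changes of season. The \emph{rank} of the history is the dimension of the span of $v_1(t),\dots,v_n(t)$.

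\begin{lemma}\label{l:rank}
From every $x\in\Xb$ there is a history of rank $d$.
\end{lemma}

\begin{proof}
Take a history of maximal rank, and suppose that some $z\ne0$ is orthogonal to all $v_k(t)$. Along any extension, continue $z$ by the adjoint equation
\[
z'=-\diag(\xi)q,\qquad q=M^\top z .
\]
Then $z$ never vanishes and remains orthogonal to the old vectors $v_k$. Their span keeps its dimension, so by maximality it contains the vector created by any new fire. By \eqref{e:var}, at each new fire time $\tau$,
\begin{equation}\label{e:orth}
q(\tau)\cdot\big(\xi(\tau^-)-\xi(\tau)\big)=0 .
\end{equation}

By Lemma~\ref{l:reach}(b), some extension has a fire-free interval $I$, within one season, on which a loss with $\theta_w\ne\theta_g$ is possible. Fix $\tau\in I$. Inserting this loss at time $\tau$ gives
\[
\theta_w\,wq_1+\theta_g\,gq_2=0 .
\]
Insert instead a burst at $\tau$, leading from $(w,g)$ to $(w^*,g^*)$. Summing \eqref{e:orth} over its fires and letting the gaps tend to zero, we get $(w-w^*)q_1+(g-g^*)q_2=0$. By Lemma~\ref{l:reach}(a),
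\[
wq_1+gq_2=0 .
\]
These two equations force $q_1=q_2=0$ on $I$. If $d=4$, the first two coordinates of $q'=-M^\top\diag(\xi)q$ now read $0=-e_wh_Bq_4$ and $0=-e_gh_Gq_3$. In both models $q=0$, so $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the $T$-property]
Fix $x$ and a history of rank $d$. Let $u$ consist of the final time $t$ and of $d$ fire times whose vectors $v_k(t)$ are independent. The final clock depends only on $t$, so the map from $u$ to the final state has an invertible derivative. This map and its derivative depend continuously on the remaining parameters, namely the initial state, the other fire times and the losses. By the inverse function theorem with parameters, there are a small neighbourhood $O$ of $u$ and a nonzero measure $m$ (a multiple of Lebesgue measure on a small ball) such that, for all nearby parameters, the image of Lebesgue measure on $O$ dominates $m$.

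Stop the process at an independent exponential time $t$ of mean $1$. On the event that exactly $n$ fires precede it, the times and losses have density
\[
\exp\Big(-t-\int_0^t\lambda(\Phi(s))\,ds\Big)\prod_{k=1}^n(\lambda p_{\theta_k})(\Phi(t_k^-))
\]
with respect to $dt\,\prod_k dt_k\,\nu^{i_k}(d\theta_k)$, where $i_k$ is the season of the $k$th fire. By (i) and (ii), this density is bounded below by a positive constant near our history, uniformly over initial states near $x$. Every neighbourhood of $\theta_k$ has positive measure. Integrating out the remaining times and the losses, we find an open set $W_x\ni x$ and a nonzero measure $m_x$ with
\[
K_\alpha(x',\cdot)\ge m_x\quad\text{for }x'\in W_x,\qquad \alpha(dt)=e^{-t}dt .
\]
Cover $\Xb$ by countably many sets $W_{x_j}$ and take $T(x,B)=\sum_{j\ge1}2^{-j}\mathbf 1_{W_{x_j}}(x)\,m_{x_j}(B)$.
\end{proof}

\section{Proof of Theorem~\ref{th:mean}}\label{s:proof}

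We write $\mu f=\int f\,d\mu$, and $\|\cdot\|$ for the total variation norm. For a probability measure $\mu$ we have $\|\mu P^sA_t-\mu A_t\|\le2\min(s/t,1)$. Hence, for every $\alpha$,
\begin{equation}\label{e:shift}
\|\mu K_\alpha A_t-\mu A_t\|\to0\qquad(t\to\infty).
\end{equation}
Note also that $K_\alpha$ commutes with $A_t$. Call a finite measure \emph{good} if it is absolutely continuous with respect to some invariant probability measure. If $\gamma$ and $\gamma'$ are good, so are $\gamma+\gamma'$ and $\gamma A_t$.

\begin{lemma}\label{l:good}
There is $\delta>0$ such that, for every probability measure $\mu$, some $\mu A_t$ dominates a good measure of mass at least $\delta$.
\end{lemma}

\begin{proof}
Put $2\delta=\rho\min_CT(\cdot,E)$, which is positive by lower semicontinuity. Choose $t_n\to\infty$ such that $\mu_n=\mu A_{t_n}$ converges vaguely to a measure $\beta$. By (R) and Fatou's lemma, $\beta(C)\ge\rho$. For bounded Borel $f\ge0$ let
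\[
\ell(f)=\liminf_{n\to\infty}\mu_nf,
\]
and let $\mathcal M$ be the set of measures $m$ such that $mf\le\ell(f)$ for all such $f$. The function $Tf$ is lower semicontinuous, so \eqref{e:shift} gives
\[
\beta Tf\le\ell(Tf)\le\ell(K_\alpha f)=\ell(f).
\]
Thus $\mathcal M$ contains $\beta T$, whose mass is at least $2\delta$.

The set $\mathcal M$ is closed under increasing limits. It is also closed under maxima: if $H$ is a positive set in a Hahn decomposition of $m_1-m_2$, then
\[
(m_1\vee m_2)f=m_1(f\mathbf 1_H)+m_2(f\mathbf 1_{H^c})\le\ell(f\mathbf 1_H)+\ell(f\mathbf 1_{H^c})\le\ell(f).
\]
Hence $\mathcal M$ has an element $\pi$ of maximal mass, and $\pi$ dominates every other element. By \eqref{e:shift}, $\pi P^s\in\mathcal M$, so $\pi P^s\le\pi$. The two masses are equal, so $\pi$ is invariant.

Let $N$ be a $\pi$-null set carrying the $\pi$-singular parts of all the $\mu_n$. The restriction of $\mu_n$ to $N^c$ is good, and $\liminf_n\mu_n(N^c)\ge\pi(N^c)\ge2\delta$.
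\end{proof}

Apply the lemma to $\mu$, then to the normalized remainder, and so on. After $n$ steps we have
\begin{equation}\label{e:split}
\mu A_{t_1}\cdots A_{t_n}=\gamma_n+\sigma_n,\qquad\gamma_n\text{ good},\quad\sigma_n\ge0,\quad\|\sigma_n\|\le(1-\delta)^n .
\end{equation}
The product $A_{t_1}\cdots A_{t_n}$ is a kernel of the form $K_\alpha$. It remains to apply the classical ergodic theorems \cite{krengel} to $\gamma_n$.

\smallskip
\emph{Convergence in total variation.} Let $\gamma\ll\pi$, with $\pi$ an invariant probability measure. The kernel $P^1$ acts on $\pi$-densities as a positive operator preserving integrals and constants, hence as a contraction of $L^2(\pi)$. By von Neumann's theorem, the Ces\`aro means of a Hilbert space contraction converge strongly. By density they converge in $L^1(\pi)$ as well. Since
\[
\gamma A_k=\frac1k\sum_{j<k}(\gamma A_1)P^j\qquad\text{and}\qquad\|\gamma A_t-\gamma A_{\lfloor t\rfloor}\|\to0,
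\]
the measures $\gamma A_t$ converge in norm. By \eqref{e:shift} and \eqref{e:split}, $\limsup_t\|\mu A_t-\gamma_nA_t\|\le(1-\delta)^n$ for every $n$. So $\mu A_t$ is Cauchy, and it converges to a probability measure $\mu\Pi$.

\smallskip
\emph{Almost sure convergence.} Let $\tilde\Pi$ be the weak limit of the empirical measures $L_t=\frac1t\int_0^t\delta_{\Phi(s)}\,ds$ when this limit exists, and $\delta_{\Phi(0)}$ otherwise. For bounded Borel $f$, let $\Omega_f$ be the event that the weak limit exists and $L_tf\to\tilde\Pi f$. This event is invariant under time shifts.

Let $\pi$ be an invariant probability measure. By Birkhoff's theorem, $L_tf$ converges $\PP_\pi$-a.s.\ to the conditional expectation of $f(\Phi(0))$ given the invariant $\sigma$-field. Applied to a countable convergence-determining family of bounded continuous functions, this identifies $\tilde\Pi$ with the conditional law of $\Phi(0)$. Applied to $f$, it then gives $\PP_\pi(\Omega_f^c)=0$. Therefore $\PP_\gamma(\Omega_f^c)=0$ for every good $\gamma$, where $\PP_\gamma=\int\PP_x\,\gamma(dx)$. By shift invariance and \eqref{e:split},
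\[
\PP_\mu(\Omega_f^c)=\PP_{\gamma_n+\sigma_n}(\Omega_f^c)\le(1-\delta)^n\to0 .
\]
Finally, dominated convergence gives $\EE_\mu\tilde\Pi(B)=\lim_t\mu A_t(B)=\mu\Pi(B)$. \qed

\section{Discussion}\label{s:disc}

The proof of Theorem~\ref{th:main} does not need the growth rates to change with the season, and it applies to any finite number of seasons. As in \cite{KT}, uniqueness of the invariant measure is not claimed. We end with two examples showing that the printed hypotheses had to be modified.

\smallskip
\emph{Unbounded rates: proof of Proposition~\ref{p:printed}\/{\rm(c)}.} Take $d=2$ and, in both seasons, $r_w=r_g=8$ and $\lambda=1+12(2w-1)^+/g$. Let $n(w)\ge1$ be continuous on $(0,1)$, equal to $1$ for $w\le1/2$ and to $\exp\exp\frac1{1-w}$ for $w\ge3/4$. Let $\nu$ be Lebesgue measure and
\[
p_\theta=n(n+1)\theta_w^{n-1}(1-\theta_w)\cdot(\lambda+1)(1-\theta_g)^\lambda .
\]
Writing $\langle\cdot\rangle$ for the mean with respect to $p_\theta\,d\theta$, we have
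\[
\langle(1-\theta_w)^{-1}\rangle=n+1,\qquad\langle\theta_w\rangle=\frac n{n+2}\ge\frac13,\qquad\lambda\langle(1-\theta_g)^{-1}-1\rangle=1 .
\]
With $a_w=a_g=1$, condition (iv) holds, and the left side of \eqref{e:KTw} equals $-7$ for $w\le1/2$. The left side of \eqref{e:KTg} equals
\[
1-\lambda g\Big\langle\ln\Big(1+\frac{\theta_ww}{1-w}\Big)\Big\rangle-8(1-w).
\]
This is at most $-1$. For $w\le3/4$ use the last term, and for $w\ge3/4$ use $\lambda g\ge6$ and $\ln(1+3\theta_w)\ge\theta_w$. The process does not explode, since $\lambda\le13/g$ and $\EL g^{-1}\le9g^{-1}$.

Suppose that $\pi$ is an invariant probability measure. Under $\PP_\pi$, the increment $\ln w(1)-\ln w(0)$ is a difference of identically distributed variables and is at most $8$, so its mean is zero. The rate of logarithmic loss $Q=\lambda\langle-\ln(1-\theta_w)\rangle$ therefore satisfies $\pi Q\le8$. By Jensen's inequality, $Q\ge\exp\frac1{1-w}-1$ for $w\ge3/4$. In the absence of fires,
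\[
1/g(t)\le1/g(0)+8t,\qquad 1/(1-w(t))\ge c\,e^{8t},
\]
so the probability of no fire up to time $t$ is at least $\exp(-c'(1+t^2))$. Here $c,c'>0$ depend on the initial state. It follows that $P^tQ(x)\to\infty$ for every $x$. By Fatou's lemma this contradicts $\pi P^tQ=\pi Q\le8$. \qed

\smallskip
\emph{Non-uniform constants.} Nor can one let $\varepsilon_g$ and the neighbourhood in \eqref{e:KTg} depend on $w$, which is all that is checked in the proof of \cite[Corollary 4.2]{KT}. Take $d=2$, $\lambda=\lambda_0g$, $r_w=r_g=r$, and constant losses $M_w=M_g$ with $r+\lambda_0\ln(1-M_w)>0$. The assumptions of that corollary hold. However, fires leave $w/g$ unchanged, and $(w/g)'=rw$ between fires. The total time spent in any compact subset of $X$ is therefore bounded, and the averages cannot converge to a probability measure on $X$.

\end{document}
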